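\documentclass[aps,prc,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\def\Im{\,{\rm Im}\,}
\def\Re{\,{\rm Re}\,}
\def\sig{\bm\sigma}

\begin{document}

\title{Beam normal spin asymmetry in the quasi-RCS approximation
to all orders in $Z\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The beam normal spin asymmetry in elastic electron scattering off a heavy
spin-0 nucleus is calculated with the Coulomb field kept to all orders in the
initial, final and intermediate electron states. At any scattering angle, the
quasi-real Compton region still involves only the photon helicity flip
amplitude, but its coefficient $L^2=\ln^2(Q^2/m^2)$ is resummed into
$2(1-iZ\alpha L-e^{-iZ\alpha L})/(Z\alpha)^2$. At small angles we go beyond
logarithmic accuracy and obtain two results that are exact in $Z\alpha$. A
photon of energy $\omega$ that scatters off a point-like nucleus contributes
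with the phase $(1-\omega/E)^{2iZ\alpha}$. A photon that is reabsorbed without
scattering gives a further term of order $\alpha(Z\alpha)^2mL/E$, which depends
on the charge density alone. Both effects are small for light nuclei. For
$^{208}$Pb at 0.95 GeV, a rough estimate moves the asymmetry from $-6$ ppm to
about zero, where it has been measured.
\end{abstract}
\maketitle

\section{Introduction}

The beam normal spin asymmetry $B_n$ vanishes for one photon exchange and is
therefore a direct probe of two photon exchange (TPE) \cite{derujula,review}.
It is proportional to the electron mass $m$ and amounts to a few ppm at GeV
energies. Quasi-real photons enhance it by powers of $L=\ln(Q^2/m^2)\sim10$,
where $Q$ is the momentum transfer.

These logarithms are understood at lowest order. Gorchtein \cite{qrcs} showed
that the $L^2$ term, which comes from quasi-real Compton scattering (QRCS) with
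a soft intermediate electron, contains only the imaginary parts of the photon
helicity flip amplitudes. Borisyuk and Kobushkin \cite{bk} obtained the same
selection rule. At small angles a single logarithm dominates. Afanasev and
Merenkov \cite{am} related it to the photoabsorption cross section, and
Gorchtein and Horowitz \cite{gh} applied this relation to nuclei. Resonance
models of the full loop are given in Refs.~\cite{pv,abm}. Double logarithmic
corrections of higher order in $\alpha$ were studied in Ref.~\cite{kuraev}.

The lowest order theory describes light nuclei reasonably well but fails for
$^{208}$Pb, where the forward asymmetry at 1--2 GeV is close to zero
\cite{prex1,prex2}. This is known as the PREX puzzle. Scattering in the Coulomb
potential alone gives a much smaller asymmetry than inelastic TPE
\cite{ch,klm}. Koshchii {\it et al.} \cite{kgrs} added the lowest order
absorptive amplitude to the Dirac equation as a local potential, and the
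discrepancy remained. Radiative corrections have also been represented by local
potentials \cite{ja}. Most recently, Tereshchuk and Afanasev \cite{ta}
considered diffractive zeros of the Compton amplitude at lowest order. They
found that a vanishing asymmetry at 0.95 GeV requires a radius of about 10 fm.

A local potential distorts the external electrons but not the electron inside
the loop. That electron has the lowest energy, and for lead $Z\alpha L\approx6$.
In this paper we let it propagate in the Coulomb field. We extend the selection
rule of Ref.~\cite{qrcs} to all orders in $Z\alpha$ and sum the series
$L^2(Z\alpha L)^n$ at arbitrary angle, Eq.~(\ref{main1}). At small angles we
obtain the Compton term together with its single logarithm and constant,
Eqs.~(\ref{master}) and (\ref{main2}). We also find a purely electromagnetic
term, Eq.~(\ref{main3}), which to our knowledge has not been noticed before.
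The small angle calculation uses the picture of Bjorken, Kogut and Soper
\cite{bks} and an operator technique in the spirit of Baier and Katkov
\cite{baier}. The first $1/E$ correction to the related process of real
bremsstrahlung was found in Ref.~\cite{km}.

Section~\ref{sec:amp} fixes the notation, and Section~\ref{sec:tpe} sets up the
loop in the Coulomb field. The QRCS region is treated in
Section~\ref{sec:qrcs}. Section~\ref{sec:res} contains the small angle results
and the estimate for lead. The integrals are collected in the Appendices.

\section{Elastic $eA$-scattering amplitude}
\label{sec:amp}

An electron of energy $E\gg m$ scatters from $\bm k$ to $\bm k'$ off a spin-0
nucleus with charge $Z$, mass number $A$ and radius $R$. Recoil is neglected.
We define
\begin{equation}
\bm q=\bm k'-\bm k,\qquad Q=2E\sin\frac\theta2,\qquad
\bm n=\frac{\bm k\times\bm k'}{|\bm k\times\bm k'|},\qquad \eta=Z\alpha .
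\end{equation}
The potential $V(r)$ equals $-\eta/r$ outside the nucleus. Between rest frame
Pauli spinors the amplitude is
${\cal F}=e^{-i\theta\,\sig\cdot\bm n/2}(f+ig\,\sig\cdot\bm n)$, where $f$
conserves the electron helicity and $g=O(m)$ flips it. We omit the rotation
from now on. The cross sections for spin along $\pm\bm n$ are $|f\pm ig|^2$, so
that
\begin{equation}
B_n=\frac{\sigma_\uparrow-\sigma_\downarrow}{\sigma_\uparrow+\sigma_\downarrow}
=-2\Im\frac gf .
\label{bn}
\end{equation}
In the Born approximation $f=2\eta EF(Q)\cos(\theta/2)/Q^2$, with $F$ the
charge form factor.

At small angles we write $\bm r=(\bm b,\zeta)$, with $\zeta$ along the beam,
and introduce the phases
\begin{equation}
\chi_-=-\int_{-\infty}^\zeta V\,d\zeta',\qquad
\chi_+=-\int^{\infty}_\zeta V\,d\zeta',\qquad \chi(b)=\chi_-+\chi_+ .
\end{equation}
Their divergent parts do not depend on $\bm b$ and cancel in $g/f$. By Gauss's
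law $\chi'(b)=-2\eta\nu(b)/b$, where $\nu(b)$ is the fraction of the charge
inside a cylinder of radius $b$. An integration by parts puts the eikonal
amplitude in the form
\begin{equation}
f=\frac{E}{2\pi i}\int d^2b\,e^{-i\bm q\cdot\bm b+i\chi}
=\frac{2\eta E}{Q^2}\,{\cal I}_1,\qquad
{\cal I}_1=Q\int_0^\infty db\,J_1(Qb)\,\nu(b)\,e^{i\chi(b)} .
\label{eik}
\end{equation}
For a point charge $e^{i\chi}=b^{-2i\eta}$, and
\begin{equation}
f_{pt}=\frac{2\eta E}{Q^2}\Big(\frac Q2\Big)^{2i\eta}
\frac{\Gamma(1-i\eta)}{\Gamma(1+i\eta)} .
\label{fpt}
\end{equation}

Real Compton scattering off the nucleus has two amplitudes, $T_\parallel$ and
$T_\perp$, for polarization in the scattering plane and normal to it. The
combination $T_1=(T_\parallel+T_\perp)/2$ conserves the photon helicity, and
$T_2=(T_\parallel-T_\perp)/2$ flips it. In the forward direction $T_2=0$ and
$\Im T_1=\omega\sigma_{\gamma A}/4\pi$. At small angles, with transverse
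indices $i,j=1,2$,
\begin{equation}
T_{ji}=T_1\delta_{ji}+T_2(2\hat q_j\hat q_i-\delta_{ji})
=\frac{\omega}{2\pi}\int d^2b\,e^{-i\bm q\cdot\bm b}\,a_{ji}(\omega,\bm b).
\label{profile}
\end{equation}
The photon $S$-matrix at impact parameter $\bm b$ is $1+ia$.

\section{Two photon exchange in the Coulomb field}
\label{sec:tpe}

Let $\psi^{(\pm)}$ be the scattering solutions of the Dirac equation in the
potential $V$, with $u^\dagger u=2E$, and let $G(E_1)$ be its Feynman Green
function. The emission and reabsorption of a transverse photon contributes
\begin{equation}
\delta{\cal F}=-i\alpha\int\frac{d\omega}{2\pi}\int d^3r'\,d^3r\;
\psi^{(-)\dagger}_{\bm k'}(\bm r')\,\alpha_j\,G(\bm r',\bm r;E-\omega)\,
\alpha_i\,\psi^{(+)}_{\bm k}(\bm r)\;{\cal D}_{ji}(\bm r',\bm r;\omega).
\label{furry}
\end{equation}
The photon propagator ${\cal D}$ is the sum of the free propagator and a part
$\delta{\cal D}$ in which the photon scatters off the nucleus. Accordingly,
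\begin{equation}
B_n=B_n^{Mott}+B_n^{rad}+B_n^{C}.
\end{equation}
The first term is the known asymmetry for potential scattering, of order
$m\theta^2/E$ at small angles \cite{ch,klm}. The radiative term comes from the
free photon propagator, and the Compton term from $\delta{\cal D}$. For $V=0$
the Compton term is the usual inelastic TPE graph. We evaluate it in the
equivalent photon approximation, that is, with the real photon amplitudes
$T_{1,2}$. Vacuum polarization only changes $V$ and is not considered.

In terms of Pauli spinors, the vertex between free states is
\begin{equation}
u^\dagger(\bm p)\,\bm\alpha\cdot\bm e\,u(\bm k)=
\sqrt{(E_p+m)(E-m)}\;\sig\cdot\bm e\;\sig\cdot\hat{\bm k}
+\sqrt{(E_p-m)(E+m)}\;\sig\cdot\hat{\bm p}\;\sig\cdot\bm e .
\label{vertex}
\end{equation}

At small angles the problem reduces to two-dimensional quantum mechanics, with
$\zeta$ in the role of time \cite{bks}. The electron Hamiltonian is
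$H=\bm p^2/2E+V(\bm b,\zeta)$, where $\bm p=-i\nabla_b$. Let the photon carry
energy $xE$ and transverse momentum $\bm l$, and put $z=1-x$. After the recoil
factor $e^{-i\bm l\cdot\bm b}$ is removed from the wave function, the
$e\gamma$ Hamiltonian is
\begin{equation}
\frac{(\bm p-\bm l)^2+m^2}{2zE}+\frac{\bm l^2}{2xE}-\frac{m^2}{2E}+V
=H+\frac{D}{2\mu},
\qquad D=\bm\kappa^2+x^2m^2,\quad \bm\kappa=x\bm p-\bm l,\quad \mu=xzE .
\label{h2}
\end{equation}
Expanding Eq.~(\ref{vertex}) in the angles to the photon direction and in $m$
gives $\Gamma_ie_i/(x\sqrt z)$, with
\begin{equation}
\Gamma_i(\bm\kappa)=\sig\cdot\bm\kappa\,\sigma_i
+z\,\sigma_i\,\sig\cdot\bm\kappa+mx^2\sigma_i\sigma_3 .
\label{gam}
\end{equation}
For photon states normalized to $\delta(x-x')\delta^2(\bm l-\bm l')$, the
emission Hamiltonian is then $(\alpha/4\pi^2x)^{1/2}\,\Gamma_i/2\mu$. The
instantaneous interactions and the mass counterterm of this formalism conserve
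helicity and do not enter $g$.

The transverse force acts over a length $\ell=\max(R,1/Q)$, while the photon is
formed over a length $2\mu/D\sim E/Q^2$. The parameter of the small angle
expansion is their ratio,
\begin{equation}
\delta=Q^2\ell/E\gtrsim\theta .
\end{equation}
Eqs.~(\ref{h2}) and (\ref{gam}) hold through first order in $\delta$. The
omitted kinetic and spin-orbit terms are of order $1/E^2$. The omitted
corrections $V/E$ to the vertex, averaged over the formation length, are of
second order as well.

\section{Quasi-RCS approximation}
\label{sec:qrcs}

In this section the angle is arbitrary, and logarithms of $\theta$ and $ER$ are
not counted as large. In the QRCS region the intermediate electron is soft,
$|E_1|\ll E$ with $E_1=E-\omega$. Its Green function varies over distances
$1/|E_1|$, so both vertices lie far from the nucleus. There
\begin{equation}
\delta{\cal D}_{ji}=-\frac{e^{i\omega(r+r')}}{4\pi rr'}
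\sum_{\lambda'\lambda}e'_{\lambda'j}\,T_{\lambda'\lambda}\,e^*_{\lambda i},
\end{equation}
where $\lambda,\lambda'$ are the photon helicities.

We integrate over the directions of $\bm r$ and $\bm r'$ in Eq.~(\ref{furry})
by stationary phase. The points $\bm r=-r\hat{\bm k}$ and
$\bm r'=r'\hat{\bm k}'$ give the factors $2\pi i/Er$ and $2\pi i/Er'$. All
other contributions oscillate as $e^{2iEr}$ or $e^{2iEr'}$ and drop out. On
these two rays $\psi^{(+)}_{\bm k}=u\,e^{-iEr}(2Er)^{-i\eta}$ and
$\psi^{(-)\dagger}_{\bm k'}=u'^\dagger e^{-iEr'}(2Er')^{-i\eta}$. Hence
\begin{align}
\delta{\cal F}^{QRCS}&=-\frac{i\alpha}{2E^2}\sum_{\lambda'\lambda}
T_{\lambda'\lambda}(E,\theta)\int dE_1\,K_{\lambda'\lambda}(E_1),\nonumber\\
K_{\lambda'\lambda}&=\int_0^\infty\! dr\int_0^\infty\! dr'\,
\frac{e^{-iE_1(r+r')}}{(4E^2rr')^{i\eta}}\;
u'^\dagger\,\bm\alpha\cdot\bm e'_{\lambda'}\;
G(r'\hat{\bm k}',-r\hat{\bm k};E_1)\;\bm\alpha\cdot\bm e^*_\lambda\,u .
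\label{kernel}
\end{align}

The mass enters $G$ as $m/E_1$ and the external spinors as $m/E$, so the latter
may be taken massless. The matrix $\bm\alpha\cdot\bm e_\lambda^*$ lowers the
spin projection on $\hat{\bm k}$ by $\lambda$. It annihilates a spinor of
helicity $h$ unless $\lambda=2h$. In the same way $\lambda'=2h'$. Therefore an
electron helicity flip requires a photon helicity flip, whatever the form of
$G$. This extends the selection rule of Refs.~\cite{qrcs,bk} to all orders in
$\eta$.

Next we find the dependence on $E_1$. The potential $-\eta/r$ contains no
scale, so that
$G(\bm r',\bm r;E_1,m)=E_1^2\,G(E_1\bm r',E_1\bm r;1,m/E_1)$ for $E_1>0$. The
part of $G$ that flips chirality is odd in $m$. Rescaling $r$ and $r'$ in
Eq.~(\ref{kernel}) gives
\begin{equation}
g^{QRCS}=\frac{\alpha m}{\pi Q}\,T_2\int\frac{dE_1}{E_1}
\Big(\frac{|E_1|}{E}\Big)^{2i\eta}\,{\cal H}(E_1/m,\theta,\eta)
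\label{scaling}
\end{equation}
with a dimensionless function ${\cal H}$.

For $E_1\gg m$, a logarithm of $m$ can arise only where an outgoing wave in $G$
cancels the oscillating exponential in Eq.~(\ref{kernel}). This happens for
$r'\gg1/E_1$ at fixed $r$, and in the mirror region $r\leftrightarrow r'$. In
the first region we use the asymptotic form of the Coulomb Green function,
\begin{equation}
G\to-\frac{e^{ipr'}(2pr')^{i\eta}}{4\pi r'}\sum_{spin}
u(p\hat{\bm k}')\,\psi^{(-)\dagger}_{p\hat{\bm k}'}(\bm r),\qquad
p=\sqrt{E_1^2-m^2}.
\end{equation}
The two Coulomb phases that depend on $r'$ cancel, and the $r'$ integral
becomes
\begin{equation}
\int_{1/E_1}^\infty\frac{dr'}{r'}\,e^{-im^2r'/2E_1}
=\ln\frac{E_1^2}{m^2}+O(1).
\end{equation}
By Eq.~(\ref{vertex}), the collinear vertex at $r'$ is proportional to $m$, so
we may put $m=0$ in the remaining integral over $r$. That integral converges.
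The plane wave in $\psi^{(-)\dagger}$ leaves the oscillating factor
$e^{-iE_1r(1-\cos\theta)}$. The leading spherical wave is proportional to
$u^\dagger(p\hat{\bm k})/r$, and its collinear vertex vanishes for $m=0$. At
the origin the wave function behaves as $r^{\sqrt{1-\eta^2}-1}$, which is
integrable. We conclude that
\begin{equation}
{\cal H}=c(\theta,\eta)\ln\frac{E_1^2}{m^2}+O(1),
\end{equation}
where $c$ is independent of $m$ and regular at $\eta=0$.

At $\eta=0$ the $r$ integral equals $1/[2iE_1\sin^2(\theta/2)]$. The two
vertices, obtained from Eq.~(\ref{vertex}) and summed with
$T_{\lambda'\lambda}$, give $4mE\sin(\theta/2)\,T_2\,i\sig\cdot\bm n$. Adding
the equal contribution of the mirror region, we find $c=1+O(\eta)$.

For $E_1<-m$ the oscillations do not cancel and ${\cal H}$ has no logarithm.
The interval $|E_1|\lesssim m$ gives a constant times $(m/E)^{2i\eta}$. The
leading terms thus come from $m\ll E_1\ll E$. With $v=2\ln(E/E_1)$ in
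Eq.~(\ref{scaling}), we obtain $g^{QRCS}=\alpha m\,{\cal L}\,T_2/4\pi Q$, and
Eq.~(\ref{bn}) gives
\begin{equation}
\boxed{\;B_n^{QRCS}=-\frac{m\tan(\theta/2)}{2\pi ZF(Q)}
\Im\big[{\cal L}\,T_2(E,\theta)\big],\qquad
{\cal L}=2\int_0^Ldv\,(L-v)\,e^{-i\eta v}
=\frac{2}{\eta^2}\big(1-i\eta L-e^{-i\eta L}\big).\;}
\label{main1}
\end{equation}
This formula sums all terms $L^2(\eta L)^n$ and omits terms $L(\eta L)^n$. It
applies away from the zeros of $F$. For $\eta L\to0$ one has ${\cal L}\to L^2$,
which is the result of Ref.~\cite{qrcs} for a static spinless target. In
general
\begin{equation}
\Im[{\cal L}T_2]=\frac{4\sin^2(\eta L/2)}{\eta^2}\Im T_2
-\frac{2(\eta L-\sin\eta L)}{\eta^2}\Re T_2 .
\end{equation}
The coefficient of the absorptive part is bounded and oscillates with $L$. The
dispersive part, which is absent at lowest order, has a comparable coefficient
once $\eta L\sim2$.

\section{Results}
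\label{sec:res}

For lead $\eta=0.6$, and at small angles $T_1$ is much larger than $T_2$. We
therefore need more than the leading logarithms. In this section we take
$\delta\ll1$ and $Q\gtrsim m$, and keep the exact dependence on $\eta$ and
$m/Q$.

\subsection{Small angles: Compton term}

According to Eqs.~(\ref{h2}) and (\ref{gam}), the incident electron has an
$e\gamma$ component with amplitude $-(\alpha/4\pi^2x)^{1/2}\,\Gamma_i/D$. As a
function of the separation $\bm\rho=\bm b_e-\bm b_\gamma$, it reads
\begin{equation}
\Psi_i=-\Big(\frac{\alpha}{4\pi^2x}\Big)^{1/2}
\Gamma_i(-i\nabla_\rho)\,K_0(xm\rho).
\end{equation}
The helicity flip part of $\Psi_j^\dagger\Psi_i$ is the interference of the
last term of Eq.~(\ref{gam}) with the first two. For a transverse vector
$\bm\Phi$ one has
$\{\sigma_j\sigma_i,\sig\cdot\bm\Phi\}=2\delta_{ji}\,\sig\cdot\bm\Phi$, and so
\begin{equation}
\Psi_j^\dagger\Psi_i\big|_{flip}=\frac{i\alpha mx}{2\pi^2}\,\sigma_3
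\big[\sigma_j\,\sig\cdot\bm\Phi\,\sigma_i+z\,\delta_{ji}\,\sig\cdot\bm\Phi\big],
\qquad \bm\Phi(\bm\rho)=-\frac12\nabla_\rho K_0^2(xm\rho).
\label{overlap}
\end{equation}
The first term is symmetric and traceless in $i,j$ and couples to $T_2$. The
second couples to $T_1$ and vanishes for a soft electron, as the selection rule
requires.

At leading order in $\delta$ the pair crosses the nucleus at fixed transverse
positions. The photon acquires the factor $ia_{ji}(\bm b_\gamma)$, and the
electron the factor $e^{i\chi(b_e)}$. The coordinate conjugate to the total
momentum is $\bm b=x\bm b_\gamma+z\bm b_e$. Projecting on the final electron,
we get
\begin{equation}
ig^C\sig\cdot\bm n=\frac{E}{2\pi}\int_0^1dx\int d^2b_\gamma\,d^2b_e\;
e^{-i\bm q\cdot(x\bm b_\gamma+z\bm b_e)}\;e^{i\chi(b_e)}\;
a_{ji}(xE,\bm b_\gamma)\;\Psi_j^\dagger\Psi_i\big|_{flip}.
\label{master}
\end{equation}
This expression holds for any charge density and Compton profile.

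A local absorptive potential corresponds to replacing $\chi(b_e)$ by $\chi(b)$
in Eq.~(\ref{master}). To see what this does, let $a_{ji}$ be $\delta_{ji}$
times a multiple of the transverse charge density, and keep the leading
logarithm, $\bm\Phi\propto\bm\rho/\rho^2$. The integral over $\bm b_\gamma$ at
fixed $\bm b$ is then proportional to $\nabla\chi(b)$. By Eq.~(\ref{eik}), the
integral over $\bm b$ is proportional to $f$. In this case the distortion
cancels exactly in $g/f$, so a local potential cannot reveal the effect derived
next.

The separation in Eq.~(\ref{master}) is $\rho\sim1/zQ$. If $zQR\ll1$, the
electron passes far outside the nucleus and $e^{i\chi(b_e)}=\rho^{-2i\eta}$.
The exponent is $-i\bm q\cdot(\bm b_\gamma+z\bm\rho)$, so the two integrals
factorize. The one over $\bm b_\gamma$ is Eq.~(\ref{profile}), and the one over
$\bm\rho$ is Eq.~(\ref{lamdef}). With
$\sigma_3\,\sig\cdot\hat{\bm q}=i\sig\cdot\bm n$ and Eq.~(\ref{fpt}), we find
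\begin{equation}
\boxed{\;B_n^C=-\frac{mQ}{\pi ZE}\Im\left\{\frac{f_{pt}}{f}\int_0^1dx\;
z^{2i\eta}\,\Big[T_1(xE)+\frac{T_2(xE)}{z}\Big]\,
\Lambda_\eta\Big(\frac{zQ}{xm}\Big)\right\}.\;}
\label{main2}
\end{equation}
The function $\Lambda_\eta$ is given exactly in Appendix~\ref{app:a}. For
$y\gg1$,
\begin{equation}
\Lambda_\eta(y)=\ln y^2-2C(\eta),\qquad C(\eta)=\Re\psi(1+i\eta)+\gamma_E ,
\label{lamas}
\end{equation}
where $\psi$ is the digamma function. $C$ is the Coulomb correction familiar
from pair production \cite{dbm}.

For $QR\ll1$ one has $f=f_{pt}$, and the $T_1$ term of Eq.~(\ref{main2}) is
valid at all $z$. The $T_2$ term is valid only at $z\ll1$, because $T_2$ varies
rapidly with the momentum transfer. In that region
$\int_{m/Q}^1dz\,z^{2i\eta-1}\ln(z^2Q^2/m^2)={\cal L}/4$. This reproduces
Eq.~(\ref{main1}) at small angles by an independent method.

Consider an imaginary $T_1$ with constant $\sigma_{\gamma A}$, for $QR\ll1$ and
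$Q\gg m$. The integrals over $x$ are the beta function $B(2,1+2i\eta)$ and its
derivatives, and
\begin{equation}
B_n^C=-\frac{mQ\,\sigma_{\gamma A}}{8\pi^2Z}\Re
\frac{L-2-2C(\eta)+2\psi(1+2i\eta)+2\gamma_E}{(1+i\eta)(1+2i\eta)} .
\label{flat}
\end{equation}
At $\eta=0$ this is the formula of Ref.~\cite{am}, including its sign and the
constant $-2$. For $L=10$, the ratio of Eq.~(\ref{flat}) to that formula is
0.99 for carbon, 0.92 for calcium, 0.72 for zirconium and 0.25 for lead.

\subsection{Small angles: radiative term}

We now turn to the photon that does not scatter. Let $\phi$ solve
$i\partial_\zeta\phi=H\phi$ with $\bm p=0$ at $\zeta\to-\infty$, and let
$\phi'$ solve it with $\bm p=\bm q$ at $\zeta\to+\infty$. Their overlap is
$S=\langle\phi'|\phi\rangle=2\pi if/E$. Denote by $U$ the evolution operator
for the Hamiltonian (\ref{h2}). Second order perturbation theory gives
\begin{equation}
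\delta S=-\int\frac{\alpha\,dx\,d^2l}{4\pi^2x}
\int_{\zeta_1<\zeta_2}\frac{d\zeta_1d\zeta_2}{4\mu^2}\,
\langle\phi'(\zeta_2)|\,\Gamma_i^\dagger\,U(\zeta_2,\zeta_1)\,\Gamma_i\,
|\phi(\zeta_1)\rangle .
\end{equation}
In two dimensions $\sigma_i\,\sig\cdot\bm\kappa\,\sigma_i=0$. The helicity flip
part of $\Gamma_i^\dagger U\Gamma_i$ is therefore
\begin{equation}
2zmx^2\,\sigma_3\,\sig\cdot[U,\bm\kappa]
=-2zmx^3\,\sigma_3\,\sig\cdot\int_{\zeta_1}^{\zeta_2}d\zeta\;
U(\zeta_2,\zeta)\,\bm F\,U(\zeta,\zeta_1),
\end{equation}
where $\bm F=-\nabla_bV$ is the transverse force. It follows that
\begin{equation}
\delta S_{flip}=-\frac{\alpha m}{2\pi^2}\int_0^1dx\,x^2z\;
\sigma_3\,\sig\cdot\bm M,\qquad
\bm M=\int d^2l\int d\zeta\,\langle\xi'(\zeta)|\bm F|\xi(\zeta)\rangle,
\label{sflip}
\end{equation}
with
\begin{equation}
|\xi(\zeta)\rangle=\frac{i}{2\mu}\int_{-\infty}^\zeta d\zeta_1\,
U(\zeta,\zeta_1)|\phi(\zeta_1)\rangle,\qquad
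\langle\xi'(\zeta)|=\frac{i}{2\mu}\int^{\infty}_\zeta d\zeta_2\,
\langle\phi'(\zeta_2)|U(\zeta_2,\zeta).
\end{equation}

On the incident and final plane waves, $D$ takes the values
$D_i=\bm l^2+x^2m^2$ and $D_f=(\bm l-x\bm q)^2+x^2m^2$. Let $U_H$ be the
evolution operator for $H$. To first order in $D-D_i$,
\begin{equation}
|\xi(\zeta)\rangle=\frac1{D_i}\Big[\,|\phi(\zeta)\rangle-\frac{i}{2\mu}
\int_{-\infty}^\zeta d\zeta_1\,e^{-iD_i(\zeta-\zeta_1)/2\mu}\,
U_H(\zeta,\zeta_1)\,(D-D_i)\,|\phi(\zeta_1)\rangle\Big],
\label{xi}
\end{equation}
and similarly for $\xi'$ with $D_f$. The force confines $\zeta$ to a range of
order $\ell$. The same holds for $\zeta_1$, since $(D-D_i)\phi$ vanishes
upstream. The second term is thus of order $\delta$, and the exponential in it
may be replaced by one.

This expansion fails at $\bm l^2\gtrsim\mu/\ell$ and at $z\lesssim\delta$, but
both regions matter only at second order. After azimuthal averaging, the first
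order term falls as $\delta/l^4$, and the range $\bm l^2\gtrsim\mu/\ell$ holds
a fraction $O(\delta)$ of its integral. The range $z\lesssim\delta$ has the
weight $\int z\,dz\sim\delta^2$.

The factor $1/D_iD_f$ is symmetric under $\bm l\to x\bm q-\bm l$. We may
therefore put $\bm l=x\bm q/2$ in $D-D_i$ and $D-D_f$, which are linear in
$\bm l$. Both then reduce to the same operator $-x^2{\cal O}$, with
\begin{equation}
{\cal O}=(\bm q-\bm p)\cdot\bm p .
\end{equation}
The integral over the position of the force is fixed by Ehrenfest's theorem,
\begin{equation}
\int_{-\infty}^{\zeta_1}d\zeta\,U_H(\zeta_1,\zeta)\,\bm F\,|\phi(\zeta)\rangle
=\bm p\,|\phi(\zeta_1)\rangle,\qquad
\int^{\infty}_{\zeta_1}d\zeta\,\langle\phi'(\zeta)|\,\bm F\,U_H(\zeta,\zeta_1)
=\langle\phi'(\zeta_1)|(\bm q-\bm p).
\end{equation}
The zeroth order term gives $\bm qS$. The two first order terms combine into
$(\bm q-\bm p){\cal O}+{\cal O}\bm p=\bm q\,{\cal O}$. Using Eq.~(\ref{lam0})
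for the integral over $\bm l$, we obtain
\begin{equation}
\bm M=\frac{2\pi\Lambda_0(Q/m)}{x^2Q^2}\;\bm q\,
\Big[S+\frac{ix}{2zE}\,Y\Big],\qquad
Y=\int d\zeta\,\langle\phi'|{\cal O}|\phi\rangle .
\end{equation}
In $Y$ the eikonal waves $\phi=e^{i\chi_-}$ and
$\phi'=e^{i\bm q\cdot\bm b-i\chi_+}$ are sufficient:
\begin{equation}
Y=\int d^2b\,e^{-i\bm q\cdot\bm b+i\chi}
\int d\zeta\;\nabla_b\chi_+\cdot\nabla_b\chi_- .
\label{Y}
\end{equation}
Inserting $\bm M$ into Eq.~(\ref{sflip}) and multiplying by $E/2\pi i$, we find
\begin{equation}
g^{rad}=-\frac{\alpha m\Lambda_0}{\pi Q}\int_0^1dx\,
\Big[zf+\frac{xY}{4\pi}\Big]
=-\frac{Q}{2m}\,F_2^e(Q^2)\,\Big[f+\frac{Y}{4\pi}\Big],\qquad
F_2^e=\frac{\alpha m^2}{\pi Q^2}\,\Lambda_0\Big(\frac Qm\Big).
\label{grad}
\end{equation}

Here $F_2^e$ is the one-loop Pauli form factor of the electron, with
$F_2^e(0)=\alpha/2\pi$. The first term is the known factorization of the form
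factor from the eikonal amplitude \cite{bks,changma}, which checks the sign and
normalization. It is in phase with $f$ and produces no asymmetry. In the second
term, $Y/4\pi$ is the usual first correction to the eikonal amplitude
\cite{wallace}. It appears because the electron crosses the field with energy
$zE$ instead of $E$, and its phase differs from that of $f$.

We define
\begin{equation}
w(b)=\frac{b}{\pi\eta^2}\int d\zeta\;\nabla_b\chi_+\cdot\nabla_b\chi_-,\qquad
{\cal I}_0=Q\int_0^\infty db\,J_0(Qb)\,w(b)\,e^{i\chi(b)} .
\end{equation}
Then $Y=2\pi^2\eta^2{\cal I}_0/Q$, and Eqs.~(\ref{bn}), (\ref{eik}) and
(\ref{grad}) give
\begin{equation}
\boxed{\;B_n^{rad}=\frac{Z\alpha^2m}{4E}\;\Lambda_0\Big(\frac Qm\Big)
\Im\frac{{\cal I}_0}{{\cal I}_1}\;,\;}
\label{main3}
\end{equation}
with $\Lambda_0\simeq L$ for $Q\gg m$. The relative corrections are of order
$\delta$, up to logarithms. For a point charge $w=1$, and
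\begin{equation}
\frac{{\cal I}_0}{{\cal I}_1}=
\frac{\Gamma(\frac12-i\eta)\,\Gamma(1+i\eta)}
{\Gamma(\frac12+i\eta)\,\Gamma(1-i\eta)},\qquad
B_n^{rad}\simeq\alpha(Z\alpha)^2\,\frac mE\,L\ln2\quad(\eta\ll1).
\label{radpt}
\end{equation}
This ratio of gamma functions also occurs in the small angle Mott amplitude
\cite{klm}.

The radiative term starts at order $Z^2$, and for a point charge it is
positive. Under $\eta\to-\eta$ the ratio ${\cal I}_0/{\cal I}_1$ is complex
conjugated, so the term is the same for electrons and positrons. It contains no
power of $\theta$, whereas $B_n^C\propto\theta$ and $B_n^{Mott}\propto\theta^2$.
This is why it can compete with them at forward angles.

\subsection{Lead at 0.95 GeV: an estimate}

The formulas above are controlled expansions. The numbers in this subsection
are only estimates, which rest on simple models and on the hand quadratures of
Appendix~\ref{app:b}. We take $E=0.95$ GeV and $Q^2=0.0062$ GeV$^2$, as in the
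lead measurement of Ref.~\cite{prex2}, so that $L=10.07$. Lead is treated as a
uniform sphere with $R=7.1$ fm, which gives $QR=2.83$ and $\delta=0.23$.

The radiative term needs no further input. We find
${\cal I}_0/{\cal I}_1=-0.38+0.60\,i$, and
\begin{equation}
B_n^{rad}(^{208}{\rm Pb})\approx+3.6\ {\rm ppm}.
\end{equation}
A point charge would give $+5.3$ ppm. For carbon and calcium, where the term is
small, we use the point charge ratio in Eq.~(\ref{radpt}).

For the Compton term we neglect $T_2$ and model the forward amplitude by
\begin{equation}
\tau(\omega)\equiv\frac{4\pi T_1}{A}=-\tau_0
+\frac{\sigma_\Delta\Gamma_\Delta\,\omega^2}
{\omega_\Delta^2-\omega^2-i\Gamma_\Delta\omega}
+\sigma_0\Big[\omega_0-\sqrt{\omega_0^2-\omega^2-i0}\,\Big],
\label{model}
\end{equation}
which satisfies the forward dispersion relation. The values
$\sigma_\Delta=300\,\mu$b, $\sigma_0=160\,\mu$b, $\omega_\Delta=0.32$ GeV and
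$\Gamma_\Delta=\omega_0=0.2$ GeV roughly follow the photoabsorption cross
section per nucleon in nuclei \cite{bianchi}. The constant
$\tau_0=25\,\mu$b\,GeV represents the Thomson term and the absorption below the
pion threshold. No parameter is adjusted to $B_n$.

We assume that the Compton profile follows the charge density, so that the form
factors cancel at lowest order. We then use Eq.~(\ref{main2}) in its point-like
form, although $QR$ is not small. At leading logarithm this is exact for
$z\to1$, where $\bm b_e=\bm b$. For $z\to0$ it misses the factor
$Ff_{pt}/f\approx0.76\,e^{0.2i}$ in lead.

\begin{table}[h]
\caption{Estimates of $B_n$ in ppm at $E=0.95$ GeV and $Q^2=0.0062$ GeV$^2$.
The Mott term, a fraction of a ppm \cite{ch}, is left out. The carbon and
calcium data were taken at slightly larger $Q^2$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $^{12}$C & $^{40}$Ca & $^{208}$Pb\\ \hline
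lowest order & $-4.7$ & $-4.7$ & $-6.0$\\
$B_n^C$, Eq.~(\ref{main2}) & $-4.8$ & $-4.9$ & $-3.3$\\
$B_n^{rad}$, Eq.~(\ref{main3}) & $+0.05$ & $+0.55$ & $+3.6$\\
$B_n^C+B_n^{rad}$ & $-4.8$ & $-4.3$ & $+0.3$\\
experiment \cite{prex2} & $-6.3\pm0.4$ & $-6.1\pm0.3$ & $+0.4\pm0.2$
\end{tabular}
\end{ruledtabular}
\end{table}

The outcome is shown in Table~\ref{tab}. Carbon and calcium move by less than
0.5 ppm, while lead moves by about 6 ppm, with comparable shares from the two
effects. The Compton term in lead is suppressed less than in Eq.~(\ref{flat}).
The $\Delta$ resonance lies at small $x$, and the negative $\Re T_1$ above it
adds to the asymmetry.

The close agreement for lead is fortuitous. The model falls 25--30\% short for
the light nuclei. If the Compton term is rescaled to match carbon, calcium
becomes $-5.9$ ppm and lead $-0.8$ ppm. A change of $\tau_0$ by
$15\,\mu$b\,GeV shifts lead by 0.5 ppm. With the finite size and $O(\delta)$
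corrections added, we judge the estimate for lead to be uncertain by
1--2 ppm.

A positron beam would test the mechanism. For $Z\to-Z$ the same model gives
$B_n^C\approx+0.7$ ppm and an unchanged radiative term, or about $+4$ ppm in
total for lead. A zero of the lowest order Compton amplitude would instead make
the asymmetry vanish for both beam charges.

\section{Summary}

We have calculated the beam normal spin asymmetry with the intermediate
electron propagating in the Coulomb field. The QRCS selection rule holds to all
orders in $Z\alpha$, and at any angle the double logarithm is replaced by the
function ${\cal L}$ of Eq.~(\ref{main1}). As a consequence, the real part of
the Compton amplitude contributes to $B_n$.

At small angles, Eq.~(\ref{master}) gives the Compton term and
Eq.~(\ref{main3}) the radiative term, for any nuclear charge density and with
the exact dependence on $Z\alpha$ and $m/Q$. Both effects arise because the
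electron inside the loop has less energy than the beam.

Our estimate indicates that together they have the sign, size and $Z$
dependence needed to account for the lead measurement at 0.95 GeV. We have not
made a precision comparison. That would require evaluating Eq.~(\ref{master})
with realistic densities and measured photoabsorption data. Nor have we treated
the lead data beyond the first diffraction minimum, where $\delta$ is no longer
small.

\appendix
\section{Integrals over the electron-photon separation}
\label{app:a}

With $\epsilon=xm$ one has
$\bm\Phi=\hat{\bm\rho}\,\epsilon K_0(\epsilon\rho)K_1(\epsilon\rho)$. We define
$\Lambda_\eta$ by
\begin{equation}
\int d^2\rho\;e^{-i\bm p\cdot\bm\rho}\rho^{-2i\eta}\,\bm\Phi
=-2\pi i\,\hat{\bm p}\int_0^\infty d\rho\,\rho^{1-2i\eta}J_1(p\rho)\,
\epsilon K_0K_1
\equiv-\frac{i\pi\hat{\bm p}}{p}\Big(\frac p2\Big)^{2i\eta}
\frac{\Gamma(1-i\eta)}{\Gamma(1+i\eta)}\,\Lambda_\eta\Big(\frac p\epsilon\Big).
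\label{lamdef}
\end{equation}
For $\frac12<{\rm Re}\,t<1$ we insert the standard formulas
\begin{equation}
J_1(y)=\int\frac{dt}{2\pi i}\,\frac{\Gamma(1-i\eta-t)}{\Gamma(1+i\eta+t)}
\Big(\frac y2\Big)^{2t-1+2i\eta},\qquad
\int_0^\infty dy\,y^{2t}K_0(y)K_1(y)
=\frac{4^{t-1}\,\Gamma^4(1+t)}{t^2\,\Gamma(1+2t)},
\end{equation}
and obtain
\begin{equation}
\Lambda_\eta(y)=\int\frac{dt}{2\pi i}\,\frac{y^{2t}}{t^2}\,
\frac{\Gamma^4(1+t)}{\Gamma(1+2t)}\,
\frac{\Gamma(1+i\eta)\,\Gamma(1-i\eta-t)}{\Gamma(1-i\eta)\,\Gamma(1+i\eta+t)} .
\end{equation}
For $y\gg1$ the contour is moved to the left. The double pole at $t=0$ gives
Eq.~(\ref{lamas}), and the next pole gives $O(y^{-2}\ln^2y)$. For $y\ll1$ the
pole at $t=1-i\eta$ gives $|\Lambda_\eta|\sim y^2$, so Eq.~(\ref{main2})
converges at $z=0$.

At $\eta=0$, Eq.~(\ref{lamdef}) states that the Fourier transform of $K_0^2$ is
$2\pi\Lambda_0/p^2$. Writing it as a convolution and introducing a Feynman
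parameter, we have
\begin{equation}
\int\frac{d^2l}{(\bm l^2+\epsilon^2)[(\bm l-\bm p)^2+\epsilon^2]}
=\frac{2\pi}{p^2}\Lambda_0\Big(\frac p\epsilon\Big),\qquad
\Lambda_0(y)=\frac1\beta\ln\frac{\beta+1}{\beta-1},\qquad
\beta=\sqrt{1+4/y^2}.
\label{lam0}
\end{equation}

\section{Integrals for the lead estimate}
\label{app:b}

For a spherical potential,
$\nabla_b\chi_\mp=-(\eta\hat{\bm b}/b)(\nu\pm\tilde\nu)$, where
$\tilde\nu=(b/\eta)\int_0^\zeta\partial_bV\,d\zeta'$. Hence
$w=(\pi b)^{-1}\int d\zeta\,(\nu^2-\tilde\nu^2)$. Put $u=b/R$. For $u>1$ one
has $\nu=1$ and $\tilde\nu=\zeta/r$, so that $w=1$, and we choose
$\chi=-2\eta\ln u$. For $u<1$ in a uniform sphere, and $\zeta>0$, one has
$\tilde\nu=u^2\zeta/R$ inside the nucleus and $\tilde\nu=\nu-1+\zeta/r$ outside
it. With $s=\sqrt{1-u^2}$,
\begin{equation}
\nu=1-s^3,\qquad \chi=2\eta\Big[s+\frac{s^3}{3}-\ln(1+s)\Big],\qquad
w=\frac{2}{\pi u}\Big[\nu^2s-\frac{u^4s^3}{3}-2s^3(1-s)+u\arcsin u\Big].
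\end{equation}

The part of ${\cal I}_j$ from $u>1$ is the point charge integral minus its part
from $u<1$. With $X=QR$ and the power series for $J_j$,
\begin{equation}
{\cal I}_j^{>}=\Big(\frac X2\Big)^{2i\eta}
\frac{\Gamma(\frac{j+1}2-i\eta)}{\Gamma(\frac{j+1}2+i\eta)}
-X\sum_{k\ge0}\frac{(-1)^k(X/2)^{2k+j}}{k!\,(k+j)!\,(2k+j+1-2i\eta)} .
\end{equation}
For $\eta=0.598$ and $X=2.83$, six terms give
${\cal I}_0^>=-0.466+0.023\,i$ and ${\cal I}_1^>=-0.170+0.173\,i$. Simpson's
rule with step 0.1 gives the interior parts ${\cal I}_0^<=0.108+0.077\,i$ and
${\cal I}_1^<=0.557+0.176\,i$. Thus ${\cal I}_0=-0.36+0.10\,i$ and
${\cal I}_1=0.39+0.35\,i$. The form factor is $F=0.397$, and the phase of
$f_{pt}$ in this convention is 0.96. The coefficient of
$\Im({\cal I}_0/{\cal I}_1)$ in Eq.~(\ref{main3}) is 5.9 ppm.

For the model (\ref{model}), Eq.~(\ref{main2}) becomes
\begin{equation}
B_n^C=-\frac{mQA}{4\pi^2ZE}\,N,\qquad
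N=\int_0^1dx\Im\big[z^{2i\eta}\,\tau(xE)\big]\Big(L-2C(\eta)+2\ln\frac zx\Big),
\end{equation}
with $mQ/4\pi^2E=2.76\times10^{-3}$ ppm$/(\mu$b\,GeV$)$ and $C=0.332$ for lead.
We use the midpoint rule with ten intervals. In the last interval, the phase
and $\ln z$ are integrated exactly at fixed $\tau$. The integrand is listed in
Table~\ref{tab2}. In units of $\mu$b\,GeV, $N\approx850$ at $\eta=0$, 875 for
carbon, 885 for calcium and 470 for lead. For positrons on lead,
$N\approx100$.

\begin{table}[h]
\caption{The model amplitude and the integrand of $N$, in $\mu$b\,GeV.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lrrrrrrrrrr}
$x$ & 0.05 & 0.15 & 0.25 & 0.35 & 0.45 & 0.55 & 0.65 & 0.75 & 0.85 & 0.95\\
\hline
${\rm Re}\,\tau$ & $-23$ & $-2$ & 43 & $-5$ & $-57$ & $-63$ & $-62$ & $-60$
 & $-59$ & $-57$\\
${\rm Im}\,\tau$ & 0 & 5 & 57 & 141 & 129 & 120 & 124 & 133 & 144 & 157\\
$\eta=0$ & 0 & 60 & 700 & 1590 & 1350 & 1160 & 1090 & 1050 & 950 & 560\\
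$\eta=0.598$ & 20 & 60 & 460 & 1330 & 1320 & 1090 & 790 & 350 & $-290$ & $-450$
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
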